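\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\C{\mathbb{C}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\area{\operatorname{area}}
\def\length{\operatorname{length}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\begin{document}
\title[Finding all zeros by Newton's method]{Starting points from which Newton's method finds all zeros of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 30D20, 65H05, 11M26}
\begin{abstract}
We give a lower bound for the area of every immediate basin of Newton's method for an arbitrary entire function. The bound depends only on the growth of the function and is sharp up to an absolute constant. We also extend the theorem of Hubbard, Schleicher and Sutherland on universal sets of starting points from polynomials to entire functions, and we bound the number of iterations. In particular, the Gaussian integers find all zeros of every entire function of order less than one, and a grid of $O(n\log^2n)$ points finds the first $n$ zeros of Riemann's $\xi$-function.
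\end{abstract}
\maketitle

\section{Introduction and results}
Newton's method for a nonconstant entire function $g$ is the iteration of $f(z)=z-g(z)/g'(z)$. A zero $a$ of $g$ of multiplicity $m_a$ is a fixed point of $f$ with multiplier $1-1/m_a$. We say that $z$ \emph{finds} $a$ if the iterates $f^k(z)$ tend to~$a$. The \emph{immediate basin} $U_a$ is the component containing $a$ of the set of all such points.

For polynomials, Hubbard, Schleicher and Sutherland~\cite{HSS} proved that every immediate basin has a channel to $\infty$ of definite width. They deduced that one explicit set of about $1.11\,n\log^2n$ points finds all zeros of all polynomials of degree $n$ whose zeros lie in the unit disk. Random starting points were studied in~\cite{BLS}, and the number of iterations in~\cite{BAS,Sch23}.

For entire functions, Mayer and Schleicher~\cite{MS} showed that immediate basins are simply connected and unbounded, as Przytycki~\cite{Prz} had done for polynomials. Further parts of the polynomial picture persist under additional hypotheses, with invariant Baker domains acting as basins of zeros at infinity~\cite{BFJK,BR,RS}. In general this picture breaks down. A Baker domain need not come from the asymptotic value~$0$, see~\cite{BDL}, and the components of the complement of a basin may contain neither zeros nor invariant Baker domains~\cite{Ber10}. Bergweiler~\cite{Ber15} even constructed an entire Newton function that lacks both fixed points and invariant Baker domains. The size of the basins seems to have been estimated only for special families. For example, Haruta~\cite{Har} proved that they have finite area if $g=g_1e^{g_2}$ with polynomials $g_1,g_2$ and $\deg g_2\geq3$, while \c{C}ilingir~\cite{Cil} found infinite area for $g(z)=ze^z$.

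We show that the quantitative part of the polynomial theory nevertheless extends to all entire functions. Let $M(r)=\max_{|z|=r}|g(z)|$ and put
\[
\beta=\beta(r)=2+\log\frac{M(4r)}{M(r)}
\quad\text{and}\quad
A(r)=\{z\colon r<|z|<2r\}.
\]
The number $\beta$ takes the place of the degree. Throughout the paper, $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next.

\begin{thm}\label{thm1}
Let $g$ be a nonconstant entire function, let $r>0$ and let $a$ be a zero of $g$ with $|a|\leq r$. Then
\begin{equation}\label{1a}
\area(U_a\cap A(r))\geq c\,\frac{m_a}{\beta}\,r^2 .
\end{equation}
Moreover, $U_a\cap A(r)$ contains a disk $D_a$ of radius $cr/(\beta\log\beta)$.
\end{thm}

There are at most $C\beta$ zeros in $|z|\leq r$, so~\eqref{1a} says that each of them receives its share of the annulus. The estimate is sharp up to the constant: for $g(z)=(z^n-1)^m$ and $r=1$ there are $n$ congruent basins, and $\beta$ is comparable to~$mn$. Nothing is assumed about the singular values of $f$, the degree of $f$ on $U_a$ or the position of the other zeros.

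\begin{cor}\label{cor1}
The points in $A(r)$ of a square lattice of mesh $cr/(\beta\log\beta)$ find all zeros of $g$ in $|z|\leq r$. For $0<\theta<1$, so do $C\beta\log(\beta/\theta)$ independent, uniformly distributed points of $A(r)$, with probability at least $1-\theta$.
\end{cor}

The first set has $O(\beta^2\log^2\beta)$ points. The size of the second one has the correct order for uniform sampling, as one sees from $z^n-1$ and the coupon collector's problem. Letting $r\to\infty$ gives the following global statements.

\begin{cor}\label{cor2}
Let $g$ be a nonconstant entire function.
\begin{itemize}
\item[(i)] Let $\alpha>0$ and let $S\subset\C$ satisfy $\dist(z,S)\leq|z|^{1-\alpha}$ for large~$|z|$. If $g$ has lower order less than $\alpha$, then $S$ meets every immediate basin.
\item[(ii)] If $\liminf_{r\to\infty}r^{-2}\log M(r)<\infty$, then every immediate basin has infinite area.
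\item[(iii)] If the order of $g$ is finite and not an integer, then the union of the immediate basins has positive upper density in the plane.
\end{itemize}
\end{cor}

Thus the Gaussian integers find every zero of every entire function of order less than~$1$. This fails for order~$1$: if $g(z)=\sin2\pi z$, then the lines $\re z\in\Z$ are invariant, and the zero $1/2$ is missed. Haruta's examples show that (ii) needs a growth condition and that (iii) fails for integer order.

Next we bound the number of iterations along the successful orbits.

\begin{thm}\label{thm2}
Let $0<\varepsilon\leq1$, and suppose that the zeros of $g$ in $|z|\leq3r$ are simple and have mutual distances at least $\varepsilon r$. Then the disks $D_a$ in Theorem~\ref{thm1} and positive integers $k_a$ can be chosen such that
\[
\sum_{|a|\leq r}k_a\leq C\beta^2\log\beta\,\log\frac{\beta}{\varepsilon}
\]
and $|f^{k_a+j}(z)-a|\leq2^{-2^j}r$ for all $z\in D_a$ and $j\geq0$.
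\end{thm}

The factor $\beta^2$ is necessary. For $g(z)=z^n-1$ and $r=2$, an orbit starting in $A(r)$ needs at least $cn$ steps to come close to one of the $n$ zeros. For polynomials of degree $n$, Schleicher~\cite{Sch23} obtained $O(n^3\log^3n)$ steps when $\varepsilon$ is a fixed power of $1/n$, and Bilarev, Aspenberg and Schleicher~\cite{BAS} obtained $O(n^2\log^4n)$ for randomly distributed zeros.

If more is known about $g$, a smaller grid will do. The problem of carrying~\cite{HSS} over to the zeros of the Riemann zeta function was put forward by Schleicher~\cite{Sch08}. For
\[
\xi(z)=\tfrac12z(z-1)\pi^{-z/2}\Gamma(z/2)\zeta(z)
\]
we obtain the same count as for polynomials. We assume neither the Riemann hypothesis nor that the zeros are simple.

\begin{thm}\label{thm3}
Let $g=\xi$, let $a$ be a zero and put $T=|\im a|$. Then $U_a$ contains a disk of radius $c/\log^2T$ which lies in the set
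\[
\left\{z\colon \dist(\re z,\{-1,2\})<\frac1{\log T},\ |\im(z-a)|<CT^{3/5}\right\}.
\]
Consequently, a grid of $O(n\log^2n)$ points along the lines $\re z=-1$ and $\re z=2$ finds the first $n$ zeros of~$\xi$.
\end{thm}

As in~\cite{Ber10,Ber15}, the proofs compare the Euclidean and the hyperbolic distance between $z$ and~$f(z)$. In an invariant Baker domain, the hyperbolic distance is bounded along an invariant curve to~$\infty$. For a polynomial, suitable curves in $U_a$ come from the boundary fixed points of a finite Blaschke product, and~\cite{HSS} controls them by the holomorphic fixed point formula. In general only an inequality remains of that formula~\cite{CP}, and it points in the wrong direction. We therefore replace the boundary fixed points by an Aleksandrov--Clark measure, which we regard as a measure on the geodesics issuing from~$a$. Almost all of these geodesics cross~$A(r)$, and we show that they need a definite area to do so. In the proof of Theorem~\ref{thm2} we also use Schleicher's idea~\cite{Sch23} that iteration steps consume area for which all basins compete.

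\section{Preliminaries}
We write $D(x,s)$ for the open disk with center $x$ and radius $s$, and $\D=D(0,1)$. Boundaries are taken in~$\C$, and double integrals are with respect to Euclidean area.

\subsection{The hyperbolic metric}\label{hyp}
Let $U\neq\C$ be a simply connected domain and put $d(z)=\dist(z,\partial U)$. Let $\lambda$ be the density and $\rho$ the distance function of the hyperbolic metric of curvature $-1$ in~$U$. We shall use the standard estimates
\begin{equation}\label{2a}
\frac1{2d(z)}\leq\lambda(z)\leq\frac2{d(z)}
\quad\text{and}\quad
\rho(z,z')\geq\frac12\log\left(1+\frac{|z-z'|}{d(z)}\right).
\end{equation}
The second follows from the first by integration. Let $\Delta(z)$ be the hyperbolic disk of radius $1/300$ around~$z$, and put $F^*=\bigcup_{z\in F}\Delta(z)$ for $F\subset U$. By~\eqref{2a},
\begin{equation}\label{2b}
\Delta(z)\subset D(z,d(z)/100).
\end{equation}
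In particular, $d$ and $\lambda$ vary only by a bounded factor in $\Delta(z)$.

For Lipschitz functions $\psi$ with compact support in $U$ we have
\begin{equation}\label{2c}
\iint_U\psi^2\lambda^2\leq4\iint_U|\nabla\psi|^2 .
\end{equation}
Indeed, both sides are conformally invariant, and in the upper half-plane this is Hardy's inequality on vertical lines.

\begin{lemma}\label{disk}
Let $z,z'\in U$ with $|z-z'|\geq s>0$ and $\rho(z,z')\leq K$. Then there exists $y\in U$ with $|y-z|\leq s$, $\rho(y,z)\leq K$ and $d(y)\geq s/(2K)$.
\end{lemma}
\begin{proof}
Follow the geodesic from $z$ to $z'$ for Euclidean length~$s$. This arc has hyperbolic length at most $K$, so it contains a point $y$ with $\lambda(y)\leq K/s$. Now apply~\eqref{2a}.
\end{proof}

We put
\[
\omega(x,s)=s^{-2}\area(U\cap D(x,4s)).
\]

\begin{lemma}\label{weak}
Suppose that $D(x,2s)$ meets $\partial U$ and that $Y=U\setminus D(x,6s)$ is not empty. Then for $t>0$ the set
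\[
\{z\in U\cap D(x,2s)\colon e^{-\rho(z,Y)}>t\}
\]
has hyperbolic area at most $C\omega(x,s)/t$.
\end{lemma}
\begin{proof}
We may assume that $t<1$, and we write $\omega=\omega(x,s)$. In the open set $U'=U\cap D(x,5s)$ consider
\[
v(z)=\log\coth\frac{\rho(z,Y)}2\geq2e^{-\rho(z,Y)} .
\]
For $z\in U'$ we have $d(z)\leq7s$ and $\rho(z,Y)\geq\frac12\log(1+s/d(z))$. Hence $v$ is locally Lipschitz, $v\leq C$, and $v(z)\to0$ uniformly as $d(z)\to0$. Moreover, $v$ is the supremum of the Green functions of $U$ with poles in $Y$, and so it is subharmonic in~$U'$.

Put $u=\max\{v-t,0\}$ and $h=\min\{u,t\}$. Choose a Lipschitz function $\chi\colon\C\to[0,1]$ which equals $1$ in $D(x,2s)$, vanishes outside $D(x,4s)$ and satisfies $|\nabla\chi|\leq1/s$. Then $\iint_U|\nabla\chi|^2\leq\omega$, and $\chi u$ and $\chi h$ have compact support in~$U'$.

Since $u$ is subharmonic, $\iint\nabla u\cdot\nabla\psi\leq0$ for every Lipschitz function $\psi\geq0$ with compact support in~$U'$. The choice $\psi=\chi^2u$ and the Cauchy--Schwarz inequality give
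\[
\iint_{U'}\chi^2|\nabla u|^2\leq4\iint_{U'}u^2|\nabla\chi|^2\leq C\omega .
\]
The choice $\psi=\chi^2h$ then gives
\[
\iint_{U'}\chi^2|\nabla h|^2\leq2t\iint_{U'}\chi|\nabla u||\nabla\chi|\leq Ct\omega .
\]
Hence~\eqref{2c} yields $\iint_{U'}(\chi h)^2\lambda^2\leq Ct\omega+8t^2\omega\leq Ct\omega$. On the set in question we have $\chi h=t$, and the lemma follows.
\end{proof}

\subsection{Estimates of the logarithmic derivative}\label{logder}
For $s>0$ we define the closed set
\[
E(s)=\left\{x\in\C\colon\left|\frac{g'(z)}{g(z)}\right|\leq\frac1{8s}\ \text{for all}\ z\in D(x,2s)\right\}.
\]
It increases as $s$ decreases, and
\begin{equation}\label{2d}
|f(z)-z|\geq8s\quad\text{if}\ x\in E(s)\ \text{and}\ z\in D(x,2s).
\end{equation}
In the rest of this subsection $r=1$, so that $\beta=\beta(1)$. Let $a_1,\dots,a_n$ be the zeros of $g$ in $|z|\leq3$, repeated according to multiplicity, and put $R(z)=\sum_{j=1}^n1/(z-a_j)$. The following estimate is classical.

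\begin{lemma}\label{jensen}
We have $n\leq C\beta$, and $|g'(z)/g(z)-R(z)|\leq C\beta$ for $|z|\leq5/2$.
\end{lemma}
\begin{proof}
Write
\[
g(z)=M(4)h(z)\prod_{j=1}^n\frac{4(z-a_j)}{16-\overline{a_j}z}.
\]
Then $|h|\leq1$ in $D(0,4)$, and $h$ has no zeros in $D(0,3)$. Choose $z_0$ with $|z_0|=1$ and $|g(z_0)|=M(1)$. Each factor of the product has modulus at most $16/19$ at $z_0$, so $e^{-\beta}\leq|h(z_0)|(16/19)^n$. Thus $n\leq C\beta$ and $-\log|h(z_0)|\leq\beta$. Harnack's inequality for $-\log|h|$ now shows that $|h'/h|\leq C\beta$ for $|z|\leq5/2$. Logarithmic differentiation completes the proof.
\end{proof}

We need the following consequence of Tolsa's work on analytic capacity.

\begin{lemma}\label{tolsa}
Every continuum $\Gamma\subset\C$ carries a positive measure $\mu$ such that $\mu(\Gamma)\geq c\diam\Gamma$, $\mu(D(x,t))\leq t$ for all disks $D(x,t)$, and
\[
\mu\Bigl(\Bigl\{x\colon\Bigl|\sum_{j=1}^k\frac1{x-z_j}\Bigr|>\tau\Bigr\}\Bigr)\leq\frac{Ck}{\tau}
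\]
for all $z_1,\dots,z_k\in\C$ and $\tau>0$.
\end{lemma}

Indeed, the analytic capacity of $\Gamma$ is at least $\frac14\diam\Gamma$. By~\cite{Tol03}, see also~\cite[Theorems~4.14 and~6.1]{Tol14}, there is therefore a measure $\mu$ with the first two properties whose truncated Cauchy transforms have norm at most $1$ on~$L^2(\mu)$. The truncated transforms then map finite measures to $L^{1,\infty}(\mu)$ with an absolute bound~\cite[Theorem~2.16]{Tol14}. Applied to a sum of point masses, this is the third property.

\begin{lemma}\label{cross}
There is an absolute constant $c_0\in(0,1/100)$ such that
\[
\length(\Gamma\cap E(c_0/\beta))\geq c_0
\]
for every rectifiable curve $\Gamma$ in $\{z\colon5/4\leq|z|\leq7/4\}$ which joins the two boundary circles.
\end{lemma}
\begin{proof}
Take $\mu$ from Lemma~\ref{tolsa} and let $\tau=K\beta$ with a large absolute constant~$K$. Remove from $\Gamma$ the points $x$ where $|R(x)|>\tau$, and the points $x$ for which some disk $D(x,t)$ contains more than $\tau t$ of the~$a_j$. The first set has measure at most $Cn/\tau$. By Vitali's covering lemma, the second has measure at most $5n/\tau$. Since $n\leq C\beta$, the remaining set has measure at least $c$ if $K$ is large. Its length is then at least $c$, because $\mu(D(x,t))\leq t$.

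Let $x$ be a remaining point. If the zeros are ordered by their distance from $x$, then $|x-a_j|\geq j/\tau$. For $|z-x|\leq1/(2\tau)$ we obtain
\[
|R(z)|\leq\tau+\sum_{j=1}^n\frac{|z-x|}{|z-a_j||x-a_j|}\leq\tau+\sum_{j=1}^n\frac\tau{j^2}\leq3\tau .
\]
Thus $|g'(z)/g(z)|\leq4\tau$ by Lemma~\ref{jensen}, again for large~$K$. It follows that $x\in E(1/(32\tau))$.
\end{proof}

\section{Geodesics in an immediate basin}
Let $a$ be a zero of multiplicity $m$, and suppose that $U=U_a\neq\C$. Since $U$ is simply connected~\cite[Theorem~2.7]{MS}, the notation of Section~\ref{hyp} applies. Let $\varphi\colon\D\to U$ be a conformal map with $\varphi(0)=a$. By Schwarz's lemma,
\[
\varphi^{-1}(f(\varphi(w)))=w\,b(w),
\]
where $b\colon\D\to\D$ is holomorphic and $b(0)=1-1/m$. The Herglotz representation gives a positive measure $\sigma$ on $\partial\D$ such that
\[
P(w):=\re\frac{1+b(w)}{1-b(w)}=\frac{1-|b(w)|^2}{|1-b(w)|^2}=\int\frac{1-|w|^2}{|\eta-w|^2}\,d\sigma(\eta).
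\]
This is the Aleksandrov--Clark measure of $b$ at~$1$. Its total mass is
\begin{equation}\label{3a}
\sigma(\partial\D)=P(0)=2m-1.
\end{equation}

For $\eta\in\partial\D$ let $\gamma_\eta$ be the geodesic $\gamma_\eta(t)=\varphi(t\eta)$, $0\leq t<1$. We define a Borel measure $L$ on $U$ by
\[
L(F)=\int\length(\gamma_\eta\cap F)\,d\sigma(\eta),
\]
and we define $H(F)$ in the same way with hyperbolic instead of Euclidean length. Both measures will be controlled by the function
\[
p(\varphi(w))=(1-|w|^2)P(w)=\int\frac{(1-|w|^2)^2}{|\eta-w|^2}\,d\sigma(\eta).
\]

\begin{lemma}\label{basic}
The function $p$ has the following properties.
\begin{itemize}
\item[(i)] $p(z)/2<p(z')<2p(z)$ for $z'\in\Delta(z)$.
\item[(ii)] $p(\gamma_\eta(t'))\leq4p(\gamma_\eta(t))$ for $t\leq t'$. In particular, $p\leq4(2m-1)$.
\item[(iii)] $p(z)\bigl(e^{\rho(z,f(z))}-1\bigr)\leq C$ for $z\in U$.
\item[(iv)] $H(F)\leq C\iint_{F^*}p\lambda^2$ and $L(F)\leq C\iint_{F^*}p\lambda$ for Borel sets $F\subset U$.
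\end{itemize}
\end{lemma}
\begin{proof}
The logarithm of a positive harmonic function in $\D$ is $1$-Lipschitz for the hyperbolic metric, and so is $\log(1-|w|^2)$. This gives (i). It also shows that $P(t\eta)(1-t)/(1+t)$ is nonincreasing in $t$, which gives (ii).

Let $z=\varphi(w)$, $b=b(w)$ and $\delta=\rho(z,f(z))$. Then
\[
\sinh^2\frac\delta2=\frac{|w|^2|1-b|^2}{(1-|w|^2)(1-|wb|^2)}.
\]
From $|wb|\leq|b|$ we get $p(z)\sinh^2(\delta/2)\leq1$. From $|wb|\leq|w|$ and $|1-b|\leq2/P(w)$ we get $p(z)\sinh(\delta/2)\leq2$. These two inequalities prove (iii) for $\delta\geq1$ and $\delta\leq1$, respectively.

The kernel $(1-|w|^2)^2/|\eta-w|^2$ is at least $1$ on the radius ending at~$\eta$, and its logarithm is $2$-Lipschitz. So it is at least $1/2$ at $w=\varphi^{-1}(z)$ whenever $\gamma_\eta$ meets $\Delta(z)$. The set of these $\eta$ thus has measure at most $2p(z)$. Hence $H(\Delta(z))\leq Cp(z)$ and $L(\Delta(z))\leq Cp(z)/\lambda(z)$. All disks $\Delta(z)$ have the same hyperbolic area, so Fubini's theorem gives
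\[
L(F)\leq C\iint_{F^*}L(\Delta(z))\lambda(z)^2,
\]
and likewise for~$H$. This proves (iv).
\end{proof}

\begin{lemma}\label{local}
Let $x\in E(s)$, suppose that $D(x,2s)$ meets $\partial U$, and put $V=U\cap D(x,2s)$. Then
\begin{align}
\iint_{V\cap\{p\leq q\}}p\lambda&\leq C\min\{1,\sqrt q\}\,s\,\omega(x,s)&&\text{for}\ 0<q\leq\infty,\label{3b}\\
\iint_{V\cap\{p>q\}}p\lambda^2&\leq C\omega(x,s)\log\frac1q&&\text{for}\ 0<q\leq\tfrac12.\label{3c}
\end{align}
\end{lemma}
\begin{proof}
Let $z\in V$. Then $d(z)\leq4s$, so~\eqref{2a} and~\eqref{2d} give $\rho(z,f(z))\geq\frac12\log3$. Moreover, $f(z)$ lies in $Y=U\setminus D(x,6s)$. Thus $p(z)\leq Ce^{-\rho(z,Y)}$ by Lemma~\ref{basic}(iii). Let $W(t)$ be the hyperbolic area of $V\cap\{p>t\}$ and write $\omega=\omega(x,s)$. It follows that $W(t)=0$ for $t\geq C$, and Lemma~\ref{weak} shows that $W(t)\leq C\omega/t$ for all $t>0$. Hence
\[
\iint_{V\cap\{p\leq q\}}p^2\lambda^2\leq\int_0^q2tW(t)\,dt\leq C\min\{1,q\}\,\omega .
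\]
As $\area V\leq s^2\omega$, the Cauchy--Schwarz inequality yields~\eqref{3b}. The left side of~\eqref{3c} equals $qW(q)+\int_q^\infty W(t)\,dt$, which gives the second claim.
\end{proof}

The next lemma is the main estimate: where the Newton step is long, the geodesics need area.

\begin{lemma}\label{main}
Let $0<q\leq\infty$ and let $F\subset U\cap E(s)$ be a bounded Borel set on which $p\leq q$. Put $F^+=\bigcup_{z\in F}D(z,4s+d(z)/100)$. Then
\[
L(F)\leq C\min\{1,\sqrt q\}\,\frac{\area(U\cap F^+)}s .
\]
\end{lemma}
\begin{proof}
Let $F_1=\{z\in F\colon d(z)\leq s\}$ and $F_2=F\setminus F_1$.

Choose a maximal set of points $x_j\in F_1$ with mutual distances at least~$s$. The disks $D(x_j,2s)$ meet $\partial U$, and by~\eqref{2b} they cover~$F_1^*$. The disks $D(x_j,4s)$ lie in $F^+$ and have bounded overlap. Since $p\leq2q$ on $F_1^*$, the required bound for $L(F_1)$ follows from Lemma~\ref{basic}(iv) and~\eqref{3b}.

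For $z\in F_2$ we have $s/d(z)<1$, and~\eqref{2a} and~\eqref{2d} give
\[
e^{\rho(z,f(z))}-1\geq\sqrt{1+8s/d(z)}-1\geq2s/d(z)\geq s\lambda(z).
\]
Thus $p(z)\lambda(z)\leq C/s$ by Lemma~\ref{basic}(iii). We also have $p(z)\lambda(z)\leq2q/s$. Therefore $p\lambda\leq C\min\{1,q\}/s$ on~$F_2^*$. Since $F_2^*\subset U\cap F^+$, Lemma~\ref{basic}(iv) gives the bound for $L(F_2)$.
\end{proof}

\begin{lemma}\label{unbounded}
For $\sigma$-almost every $\eta$ the curve $\gamma_\eta$ is unbounded.
\end{lemma}
\begin{proof}
Zeros of $g$ are interior points of their basins, so $g\neq0$ on~$\partial U$. Every point of $\partial U$ thus has a neighborhood contained in some $E(s)$, and $L$ is finite near that point by Lemma~\ref{main}. By Lemma~\ref{basic}(iv), $L$ is also finite near each point of~$U$. By compactness, $L$ is finite on bounded sets. Hence, for $\sigma$-almost every $\eta$, the curve $\gamma_\eta$ is unbounded or has finite length.

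For Lebesgue almost every $\eta$, the functions $\varphi$ and $b$ have radial limits $\varphi(\eta)\in\partial U$ and $b(\eta)\neq1$. If $|b(\eta)|<1$, then $f$ maps $\varphi(\eta)$ to the point $\varphi(\eta b(\eta))$ of~$U$. A whole neighborhood of $\varphi(\eta)$ then finds $a$, which is impossible for a boundary point of~$U$. So $|b(\eta)|=1$, and $P$ has radial limit $0$ Lebesgue almost everywhere. It follows that $\sigma$ is singular, and hence that $P(t\eta)\to\infty$ for $\sigma$-almost every $\eta$; see~\cite[Chapters~7 and~11]{Rud}. For these $\eta$ we have $b(t\eta)\to1$ as $t\to1$.

Suppose that $b(t\eta)\to1$ and that $\gamma_\eta$ has finite length, with endpoint $x\in\partial U$. The curves $t\eta$ and $t\eta\,b(t\eta)$ both end at~$\eta$. Along the first, $\varphi$ tends to~$x$, and along the second it tends to $f(x)\in\C\cup\{\infty\}$. By Lindel\"of's theorem a conformal map has at most one asymptotic value at a boundary point~\cite[Chapter~2]{Pom}. Thus $f(x)=x$, which means that $g(x)=0$. This is a contradiction.
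\end{proof}

\begin{lemma}\label{barrier}
Let $\Omega$ be a domain with $a\in\Omega$ and $\diam\Omega\leq\ell$, and suppose that $d\leq\ell$ on $U\cap\Omega$. Let $0<s\leq\ell/2$ and let $E\subset\Omega\cap E(s)$ be a Borel set. Suppose that every rectifiable curve in $U$ which starts at $a$ and stays in $\Omega$ until it ends on $\partial\Omega$ has length at least $s$ in~$E$. Put $q=c_1(s/\ell)^4$, with a suitable absolute constant $c_1\in(0,1)$.

Then there is a set of $\eta$ of $\sigma$-measure at least $1/2$ for which $\gamma_\eta$, before leaving $\Omega$, passes through a point $z\in E$ with $p(z)>q$. For each such $z$ there exists $y\in U$ with
\[
|y-z|\leq s,\qquad\rho(y,z)\leq C\log\frac\ell s\qquad\text{and}\qquad d(y)\geq\frac{cs}{\log(\ell/s)} .
\]
\end{lemma}
\begin{proof}
Let $F=\{z\in U\cap E\colon p(z)\leq q\}$. Then $\diam F^+\leq6\ell$, and Lemma~\ref{main} gives $L(F)\leq C\sqrt q\,\ell^2/s\leq s/2$ if $c_1$ is small. An unbounded geodesic $\gamma_\eta$ without the stated property has length at least $s$ in~$F$. These $\eta$ therefore form a set of measure at most~$1/2$, and the first claim follows from~\eqref{3a} and Lemma~\ref{unbounded}.

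If $z\in E$ and $p(z)>q$, then $|f(z)-z|\geq8s$, while Lemma~\ref{basic}(iii) gives $\rho(z,f(z))\leq\log(1+C/q)\leq C\log(\ell/s)$. Now apply Lemma~\ref{disk}.
\end{proof}

\section{Proofs of the theorems}
\subsection{Proof of Theorem~\ref{thm1} and the corollaries}
Replacing $g(z)$ by $g(rz)$, we may assume that $r=1$. Let $U=U_a$. If $D(0,2)\subset U$, then~\eqref{1a} holds because $m_a\leq C\beta$, and we take $y=3/2$ as the center of~$D_a$.

Otherwise $U\neq\C$ and $d\leq4$ on $U\cap D(0,2)$. Put
\[
s=c_0/\beta\quad\text{and}\quad E=E(s)\cap\{z\colon5/4\leq|z|<7/4\}.
\]
By Lemma~\ref{cross}, a rectifiable curve from $a$ to the circle $|z|=7/4$ has length at least $c_0$ in $E$ before it first reaches that circle. By Lemma~\ref{unbounded} this applies to $\sigma$-almost every~$\gamma_\eta$. The set $F=U\cap E$ satisfies $F^+\subset A(1)$. Thus~\eqref{3a} and Lemma~\ref{main} with $q=\infty$ yield
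\[
c_0(2m_a-1)\leq L(F)\leq C\beta\area(U\cap A(1)),
\]
which proves~\eqref{1a}.

Next we apply Lemma~\ref{barrier} with these $s$ and $E$, with $\Omega=D(0,7/4)$ and with $\ell=4$. We obtain a point $y\in U$ with $\dist(y,E)\leq s$ and $d(y)\geq c/(\beta\log\beta)$. In both cases, if the constant in the theorem is small enough, the disk $D_a$ with center $y$ lies in $A(1)\cap D(y,d(y)/2)$.\qed

\begin{proof}[Proof of Corollary~\ref{cor1}]
A disk of radius $t$ contains a point of every square lattice of mesh~$t$. This gives the first claim. By~\eqref{1a} and Lemma~\ref{jensen}, the probability that $k$ random points miss at least one of the basins is at most $C\beta e^{-ck/\beta}$. This gives the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
In (i) there exist $\alpha'\in(0,\alpha)$ and arbitrarily large $r$ with $\beta(r)\leq r^{\alpha'}$. For large such $r$, the radius of $D_a$ exceeds $|z|^{1-\alpha}$ for all $z\in A(r)$, so $D_a$ meets~$S$.

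In (ii) the right side of~\eqref{1a} is bounded away from $0$ along a sequence of radii tending to~$\infty$. We may choose the corresponding annuli disjoint.

For (iii), let $n(r)$ count the zeros in $|z|\leq r$ and let $\varrho(r)$ be a proximate order of~$g$. Then $\beta(r)=O(r^{\varrho(r)})$. Since the order is not an integer, $\limsup_{r\to\infty}n(r)/r^{\varrho(r)}>0$; see~\cite[Chapter~I, \S\S12--13]{Lev}. By~\eqref{1a}, the immediate basins cover an area of at least $cr^2n(r)/\beta(r)$ in $D(0,2r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Again let $r=1$, and let $a_1,\dots,a_n$ be as in Section~\ref{logder}. Put $\tau=c\varepsilon/\beta$ with a small constant~$c$. If $|a_j|\leq9/4$ and $|z-a_j|\leq2\tau$, then Lemma~\ref{jensen} shows that $g'(z)/g(z)$ differs from $1/(z-a_j)$ by at most $C\beta/\varepsilon$. Hence $|f(z)-a_j|\leq|z-a_j|/2$, and so
\begin{equation}\label{4a}
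D(a_j,2\tau)\subset U_{a_j}\quad\text{if}\ |a_j|\leq9/4 .
\end{equation}
Define
\[
X=D(0,2)\setminus\bigcup_{j=1}^nD(a_j,\tau)
\quad\text{and}\quad
\Lambda(z)=\beta+\sum_{j=1}^n\frac1{|z-a_j|}.
\]
By Minkowski's inequality and $n\leq C\beta$,
\begin{equation}\label{4b}
\iint_X\Lambda^2\leq C\beta^2\log\frac\beta\varepsilon .
\end{equation}

Let $a$ be a zero with $|a|\leq1$ and let $U=U_a$. If $U=\C$, then $g$ is linear~\cite[Section~2]{RS} and $f$ is constant, so we may exclude this case. We claim that the center $y$ of $D_a$ can be chosen such that
\begin{equation}\label{4c}
\rho(a,y)\leq C\log\beta\left(1+\iint_{U\cap X}\Lambda^2\right).
\end{equation}
This is clear if $D(0,2)\subset U$. Otherwise $y$ was obtained from Lemma~\ref{barrier}, with $q$ an absolute multiple of~$\beta^{-4}$. By Lemma~\ref{basic}(ii), the geodesic arcs from $a$ to the points $z$ given by that lemma lie in
\[
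F=\{z\in U\cap D(0,7/4)\colon p(z)\geq q/4\}.
\]
Their parameters $\eta$ have measure at least $1/2$, so one of the arcs has hyperbolic length at most $2H(F)$. We use this arc to choose~$y$. By~\eqref{2b} and Lemma~\ref{basic}(i), $F^*$ is contained in $G=\{z\in U\cap D(0,9/5)\colon p(z)>q/8\}$. Hence
\[
\rho(a,y)\leq C\log\beta+C\iint_Gp\lambda^2 .
\]

To estimate the integral, put $s(x)=c_2/\Lambda(x)$ with a small absolute constant $c_2\leq1/100$. Since $|\nabla\Lambda|\leq\Lambda^2$, the function $s$ has Lipschitz constant~$c_2$. As $|g'/g|\leq C\Lambda$ in $D(0,2)$, we may choose $c_2$ such that $x\in E(s(x))$ for all $x\in G\cap X$. Note that $G\subset D(a,\tau)\cup X$ by~\eqref{4a}, and that $p\leq4$ because $a$ is simple.

In $D(a,\tau)$ we have $\lambda\leq2/\tau$, so this disk contributes at most $C$ to the integral. At points $z\in G\cap X$ with $d(z)>s(z)$ we have $p\lambda^2\leq C\Lambda^2$. It remains to consider
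\[
G_1=\{z\in G\cap X\colon d(z)\leq s(z)\}.
\]
By Vitali's lemma there are points $x_i\in G_1$ such that, with $s_i=s(x_i)$, the disks $D(x_i,s_i/5)$ are disjoint and the disks $D(x_i,s_i)$ cover~$G_1$. The Lipschitz bound for $s$ implies that the disks $D(x_i,4s_i)$ have bounded overlap, and that $\Lambda$ is comparable to $1/s_i$ in $D(x_i,4s_i)$. These disks also lie in~$X$. Indeed, $s_i\leq|x_i-a_j|/100$ for every $j$, and within distance $s_i$ of $x_i$ there is a point of $\partial U$, whose distance from every $a_j$ is at least $2\tau$ by~\eqref{4a}. Now~\eqref{3c} gives
\[
\iint_{G_1}p\lambda^2\leq C\log\beta\sum_i\omega(x_i,s_i)\leq C\log\beta\iint_{U\cap X}\Lambda^2,
\]
and~\eqref{4c} follows.

Put $K_a=\rho(a,y)+2$. Since $D_a\subset D(y,d(y)/2)$, we have $\rho(a,z)\leq K_a$ for $z\in D_a$. The basins are disjoint, so~\eqref{4b} and~\eqref{4c} yield
\[
\sum_{|a|\leq1}K_a\leq C\beta^2\log\beta\,\log\frac\beta\varepsilon .
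\]
Let $k_a$ be the least integer with $2^{k_a}\geq8e^{K_a}$. Then $k_a\leq CK_a$. For $z=\varphi(w)\in D_a$ and $k=k_a+j$ we have
\[
|w|\leq\tanh(K_a/2)\leq\exp(-2e^{-K_a})
\quad\text{and thus}\quad
|w|^{2^k-1}\leq\exp(-8\cdot2^j).
\]
Since $b(0)=0$, Schwarz's lemma gives $|\varphi^{-1}(f^k(z))|\leq|w|^{2^k}$. Koebe's growth theorem shows first that $|\varphi'(0)||w|\leq4|z-a|\leq12$, and then that
\[
|f^k(z)-a|\leq\frac{|\varphi'(0)||w|^{2^k}}{(1-|w|^{2^k})^2}\leq13\exp(-8\cdot2^j)\leq2^{-2^j}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm3}}
We use the following classical facts; see~\cite[Chapters~II and~IX]{Tit}. The zeros of $\xi$ satisfy $0<\re a<1$ and $|\im a|>2$, and $\xi(1-z)=\xi(z)=\overline{\xi(\overline z)}$. The number of zeros with $|\im a|\leq T$ is comparable to $T\log T$ for large $T$, and $O(\log T)$ of them, counted with multiplicity, satisfy $T-1\leq\im a\leq T$. For $-3\leq\re z\leq4$ and $\im z\geq2$ we have
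\begin{equation}\label{4d}
\frac{\xi'(z)}{\xi(z)}=\sum_{|\im(z-a)|\leq1}\frac1{z-a}+O(\log\im z).
\end{equation}
We also use the theorem of Hardy and Littlewood~\cite{HL} that, for large $T$, there are at least $cT^{3/5}$ zeros with $\re a=1/2$ and $T<\im a<T+T^{3/5}$.

We first show that the critical strip is frequently blocked by a basin:
\begin{quote}
For large $T$, the band $T<\im z<T+2T^{3/5}$ contains a zero $a'$ and a curve in $U_{a'}$ which joins the lines $\re z=-3/2$ and $\re z=5/2$.
\end{quote}
Choose $t_1\in(T,T+1)$ and $t_2\in(T+2T^{3/5}-1,T+2T^{3/5})$ at distance at least $c/\log T$ from the imaginary parts of all zeros. Let
\[
\Omega=\{z\colon-2<\re z<3,\ t_1<\im z<t_2\}.
\]
This rectangle contains at least $cT^{3/5}/\log T$ distinct zeros on the critical line. Put $s=c/\log^2T$ and $E=\{z\in\Omega\colon\dist(z,\partial\Omega)\leq s\}$. If the constant in $s$ is small, then $E\subset E(s)$ by~\eqref{4d}.

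We apply Lemma~\ref{barrier} with $\ell=T$ to each of these zeros~$a'$. The condition $d\leq\ell$ holds because $\Omega$ contains other zeros. We obtain a curve in $U_{a'}\cap\Omega$ from $a'$ to a point $z\in E$, and a disk of radius $c/\log^3T$ in $U_{a'}$ whose center is within distance $s$ of~$z$. The disks belonging to different zeros are disjoint. Comparing areas, we see that $z$ is within distance $s$ of a horizontal side of $\Omega$ for only $O(\log^4T)$ of the zeros. So for some $a'$ it is within distance $s$ of a vertical side. The reflection $z\mapsto1-\overline z$ commutes with $f$ and fixes $a'$, and hence it preserves~$U_{a'}$. The curve and its mirror image together contain a curve as claimed.

Now let $a$ be any zero for which $T=\im a$ is large. This time put $s=c/\log T$,
\[
\Omega=\{z\colon-1-s<\re z<2+s,\ |\im z-T|<4T^{3/5}\}
\]
and $E=\{z\in\Omega\colon\re z\leq-1\ \text{or}\ \re z\geq2\}$. For small $c$ we again have $E\subset E(s)$ by~\eqref{4d}. Apply the claim with $T+1$ and with $T-3T^{3/5}$ in place of~$T$. We find two curves, lying in basins other than $U_a$, which separate $a$ in $\Omega$ from the top and from the bottom side. A curve in $U_a$ that starts at $a$ can therefore first reach $\partial\Omega$ only on a vertical side, and by then it has length at least $s$ in~$E$. Lemma~\ref{barrier} with $\ell=T$ gives a disk of radius $c/\log^2T$ in $U_a$ whose center is within distance $s$ of~$E$. For small enough constants this disk lies in the set specified in the theorem.

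Zeros with large negative imaginary part are covered by symmetry. For each of the finitely many remaining zeros, the claim and its mirror image in the real axis show that the unbounded domain $U_a$ is not contained in the strip $-1<\re z<2$. So $U_a$ meets one of the two boundary lines, and it suffices to adjust $c$ and~$C$.

Finally, the zeros with $2^k\leq|\im a|<2^{k+1}$ are found by those points of a square lattice of mesh $c/k^2$ which satisfy $|\im z|\leq C2^k$ and lie within distance $2/k$ of the two lines. There are $O(2^kk^3)$ such points. Summing over $k$, we see that $O(T\log^3T)$ points find all zeros with $|\im a|\leq T$. As the number $n$ of these zeros is comparable to $T\log T$, this is $O(n\log^2n)$.\qed

\begin{rem}
Let $g$ be a polynomial of degree $n\geq2$ with all zeros in~$\overline\D$. Then the annulus $3/2-s\leq|z|<3/2$ is contained in $E(s)$ for $s=c/n$. By Lemma~\ref{barrier}, every immediate basin contains a disk of radius $c/(n\log n)$ within distance $C/n$ of the circle $|z|=3/2$. This recovers the bound $O(n\log^2n)$ of~\cite{HSS}, though not its explicit constant. For a general entire function no such annulus is known in advance, which is why the lattice in Corollary~\ref{cor1} is larger. We do not know whether its size can be reduced substantially, or whether the factor $\log\beta$ in Theorem~\ref{thm1} is needed.
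\end{rem}

\begin{rem}
A set of starting points has to depend on the growth of~$g$. Given a set $S$ without finite accumulation points, there is a nonconstant entire function which vanishes on $S$ and at one further point, and $S$ does not find that zero. Theorem~\ref{thm1} shows that growth is the only obstruction. For every increasing function $\Phi$, there is one set without finite accumulation points which finds all zeros of all nonconstant entire functions satisfying $M(r)\leq\Phi(r)$ for large~$r$.
\end{rem}

\end{document}
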